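# Type cones of quotient fans of classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice congruence of the weak order of a finite Coxeter group defines a quotient fan, whose polytopal realizations are parametrized by its type cone. We determine the facets of this cone for all lattice congruences in types $A$, $B$ and $D$. The answer is local: every redundancy among the wall-crossing inequalities comes from the $2$-dimensional faces of the quotientope. In type $A$, this solves a problem of Albertin, Pilaud and Ritter, and gives an explicit list of the facets and a formula for their number. We also characterize the congruences whose type cone is simplicial.

MSC classes: 52B11, 52B12, 06B10, 20F55.

## 1. Introduction

Merging the chambers of a Coxeter fan according to a lattice congruence of the weak order produces a *quotient fan* [Rea05]. The polytopes with this normal fan are called *quotientopes*. They include permutahedra, generalized associahedra, permutreehedra [PP18] and rectangulotopes [CP24], and were constructed for all congruences in type $A$ [PS19] and in type $B$ [PPR23]. The realizations of a fan form its *type cone* [McM73], which is defined by one wall-crossing inequality per edge, stating that this edge has positive length. These inequalities are usually very redundant, and the problem is to decide which ones define facets.

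The facets are known for the trivial congruence [ACEP20] and for Cambrian congruences [BCD+24, PPPP23]. In type $A$, D. Albertin, V. Pilaud and J. Ritter [APR21] found them for permutree congruences, which interpolate between these two cases. They left open the case of arbitrary congruences, where their computations pointed to a much more complicated answer. We solve this problem in all classical types.

Two edges of a quotientope are in the same *zone* if they are linked by a sequence of edges, consecutive ones being opposite in a parallelogram face. An edge is *long* if it belongs to a $2$-face with at least five edges in which its two neighbors are parallel. A zone is *short* if it contains no long edge.

**Theorem 1.** *Consider any lattice congruence of the weak order of type $A$, $B$ or $D$. The inequality of an edge of the quotientope defines a facet of the type cone if and only if the zone of this edge is short. This gives a bijection between short zones and facets.*

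The edges of a zone always have equal lengths, and the inequality of a long edge follows from the other inequalities of a $2$-face. The theorem says that there is no other redundancy. This fails for general polytopes, already in dimension $3$ (Remark 8). From Theorem 1 we derive:

- the submodular inequalities that define facets, for any type $A$ congruence (Corollary 14);
- a summation formula for their number (Corollary 16);
- the classification of simplicial type cones in types $A$, $B$ and $D$ (Corollary 18).

The proof reduces to finding a realization in which a given short zone is shorter than all other zones of its shard. In types $A$ and $B$, we use the shard polytopes of [PPR23]. In type $D$, we use successive cuts guided by the forcing order. The reduction holds for all finite Coxeter groups, but we do not know whether Theorem 1 holds in types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$.

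Section 2 gathers the material on shards, type cones and shard polytopes. Section 3 proves Theorem 1, and Section 4 presents its consequences.

## 2. Preliminaries

### 2.1. Polygons, shards and congruences

Let $W$ be a finite Coxeter group. The chambers of its Coxeter fan are ordered by the weak order. By a *wall*, we always mean a cone of codimension $1$ of the Coxeter fan.

The walls around a cone of codimension $2$ form a *polygon*. They are arranged in two chains, from the minimal to the maximal chamber around this cone. The first and last walls of each chain are *basic*, and the others are *lateral*. The four basic walls lie in two *basic hyperplanes*. The basic wall in the same hyperplane as a basic wall $w$ is its *opposite* $w^\circ$.

A lateral wall is *near* for $w$ if it is in the chain of $w$, and *far* otherwise. Equivalently, the near walls are on the same side as $w$ of the other basic hyperplane.

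Cut each hyperplane along the polygons in which it is not basic. The resulting convex cones are the *shards*, which we identify with their sets of walls. Two adjacent walls of a shard are opposite in a polygon. The words basic, lateral, near and far also apply to the shards of the corresponding walls. The basic shards of a polygon *force* its lateral shards, and we extend forcing by reflexivity and transitivity. An *ideal* is a set of shards containing every shard that forces one of its elements.

**Theorem 2** ([CLM04, Rea04, Rea05], see [Rea16]). *Forcing is a partial order, and the shards are in bijection with the elements of $W$ having exactly one descent. Lattice congruences are in bijection with ideals. The chambers of the quotient fan of an ideal $\mathcal A$ are the closures of the connected components of the complement of the shards of $\mathcal A$.*

### 2.2. Type cones

We use edge lengths as coordinates, as in [PRW08, Sect. 15]. Let $f$ be a continuous function, linear on each chamber, and considered modulo linear functions. When we cross a wall $w$, the gradient of $f$ changes by $\ell_w(f)$ times the unit normal pointing in the direction of crossing. We call $\ell_w(f)$ the *length* of $w$. If $f$ is the support function of a polytope, it is the length of the edge dual to $w$, or $0$ if there is none.

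For an ideal $\mathcal A$, let $\mathbb L(\mathcal A)$ be the space of functions whose lengths vanish outside the shards of $\mathcal A$. The closed type cone is
$$\mathbb{TC}(\mathcal A)=\{f\in\mathbb L(\mathcal A)\mid \ell_w(f)\ge 0\text{ for all walls }w\}.$$

The gradient changes by the same vector along the two chains of a polygon. Moreover, the upward normal of a lateral wall is a positive combination of the two upward basic normals. Comparing coefficients gives, for each basic wall $w$,
$$\ell_w+\sum_{v\text{ near}}\kappa_v\,\ell_v=\ell_{w^\circ}+\sum_{v\text{ far}}\kappa_v\,\ell_v,\qquad\text{with all }\kappa_v>0.\tag{1}$$

The next lemma contains the polytopality of quotient fans. This is due to [PS19, PPR23] in types $A$ and $B$, and a construction from quiver representations has been announced by W. Dana, E. Hanson and H. Thomas. We only use it as a tool, and include a proof to be self-contained.

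**Lemma 3.** *For each shard $M$, there are functions $g_M$ and $p_M$ whose lengths vanish on the shards that do not force $M$, such that $g_M$ has length $1$ on $M$ and $p_M$ has positive lengths on all shards that force $M$. The $g_M$ with $M\in\mathcal A$ form a basis of $\mathbb L(\mathcal A)$.*

*Proof.* Call support of $f$ the set of shards containing a wall of nonzero length. By (1), the length is constant on any shard of the support that forces no other shard of the support. Hence, after choosing one wall in each shard, $f$ is determined by the lengths of the chosen walls.

The Coxeter fan is simplicial, so the dimension of the space of all functions is the number of rays minus the rank. This equals $\sum_s(|W|/|W_{\hat s}|-1)$, where $W_{\hat s}$ ranges over the maximal standard parabolic subgroups. This sum counts the elements with one descent, hence the shards. The lengths of the chosen walls are thus a system of coordinates.

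Let $(g_M)$ be the dual basis. By the first paragraph, $M$ is the only shard of the support of $g_M$ that forces no other shard of this support. This gives the claims on $g_M$. Finally, set inductively $p_M=g_M+\lambda\sum_N p_N$, where $N$ ranges over the shards strictly forcing $M$ and $\lambda$ is large. ∎

In particular, $p_{\mathcal A}=\sum_{M\in\mathcal A}p_M$ is the support function of a quotientope.

### 2.3. Classical types

The *positions* are $1,\dots,n$ in type $A$. In types $B$ and $D$, they are $-n,\dots,-1,1,\dots,n$, and we set $x_{-k}=-x_k$. Intervals such as $]a,b[$ are intervals of positions. The base chamber contains the points for which $x_k$ increases with $k$. The hyperplanes are $x_a=x_b$ for $a<b$, with $a\ne-b$ in type $D$.

The *cut positions* of $(a,b)$ are those of $]a,b[$ in types $A$ and $B$, and those of $]a,b[\smallsetminus\{-a,-b\}$ in type $D$. A shard with *endpoints* $(a,b)$ is obtained from the hyperplane $x_a=x_b$ by prescribing the *side* of each cut position $k$: *below* if $x_k\le x_a$, and *above* if $x_k\ge x_a$. In types $B$ and $D$, the same shard has a *mirror* description with endpoints $(-b,-a)$, in which $-k$ is above exactly when $k$ was below.

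Throughout Sections 2 and 3, $\Sigma$ is a shard with endpoints $(i,j)$, where $|i|\le j$, and we write $c=x_i=x_j$ on $\Sigma$. At each wall of $\Sigma$, every position other than $i$ and $j$ is below or above $c$. A position $m<i$ is *left* and its *pivot* is $i$. A position $m>j$ is *right* and its *pivot* is $j$. We write $F_m=\{x\mid x_m=x_i=x_j\}$.

A polygon between two walls of $\Sigma$ is a square, with no lateral wall, except in the following cases, where we say that it is *at position* $m$.

- **(a)** $i\ne-j$ and the polygon lies in $F_m$, for a left or right position $m\notin\{-i,-j\}$. It is a hexagon. Its lateral shards have endpoints $(m,j)$ if $m$ is left, and $(i,m)$ if $m$ is right.
- **(b)** In type $B$, $i>0$ and the polygon lies in $\{c=0\}$. It is an octagon. Its lateral shards have endpoints $(m,j)$ with $m\in\{-i,-j\}$.
- **(c)** In type $B$, $i=-j$ and the polygon lies in $F_m$, for some $m>j$. It is an octagon. Its lateral shards have endpoints $(i,m)$ or $(-m,m)$.

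**Lemma 4.** *Let $w$ be a wall of $\Sigma$ in such a polygon. A near lateral shard agrees with $w$ on all its cut positions in $]i,j[$ or strictly between $m$ and the pivot. Its pivot is above if $m$ is below at $w$, and below otherwise. In case (a), both lateral shards agree with $w$ on all their cut positions except the pivot, where they differ from each other.*

*Proof.* A position $k$ with $x_k\ne c$ on the codimension $2$ cone has the same side at $w$ and on the lateral walls. For the other positions, assume by symmetry that $m$ is below at $w$.

In cases (a) and (c), the other basic hyperplane compares $x_m$ with the coordinate of the pivot, so the pivot is above on the near walls. In case (b), the other basic hyperplane is $x_i=0$. The near walls then satisfy $x_i>0$ and $x_j\in\{0,-x_i\}$. Thus $i$ is above on both, and $-i$ is below on the one with endpoints $(-j,j)$. ∎

The symmetry used here is $x\mapsto-x$. It preserves polygons, forcing, and near and far walls, while it exchanges above and below.

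### 2.4. Shard polytopes

Let $M$ be a shard of type $A$ or $B$ with endpoints $(a,b)$. Its *openers* are $a$ and its cut positions that are below. Its *closers* are $b$ and its cut positions that are above. The support function of its *shard polytope* is
$$f_M(x)=\max\sum_{t=1}^r(x_{p_t}-x_{q_t}),$$
where the maximum is over all $r\ge0$ and $p_1<q_1<\dots<p_r<q_r$, with each $p_t$ an opener and each $q_t$ a closer. A type $B$ function $f_M$ is thus the restriction of a type $A$ function on $2n$ positions.

**Proposition 5** ([PPR23]). *In types $A$ and $B$, the convex function $f_M$ is linear on each chamber, and its lengths vanish on the shards that do not force $M$. Hence $f_M\in\mathbb{TC}(\mathcal A)$ whenever $M\in\mathcal A$.*

## 3. Facets of type cones

We fix an ideal $\mathcal A$ and a shard $\Sigma\in\mathcal A$. We reduce Theorem 1 to a statement about $\Sigma$ in Section 3.1, and prove this statement in Sections 3.2 and 3.3.

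### 3.1. Zones

Call a polygon *active* if it has a lateral shard in $\mathcal A$. If both basic shards of a polygon are in $\mathcal A$, then it is dual to a $2$-face of the quotientope, with one edge for each of its walls in $\mathcal A$. This face is a parallelogram exactly when the polygon is inactive. If only one basic shard is in $\mathcal A$, then the polygon is inactive and the two walls of this shard are dual to the same edge. All walls dual to a given edge are connected in this way.

The definitions of the introduction therefore translate as follows.

- A *zone* of $\Sigma$ is a class of walls of $\Sigma$ connected through inactive polygons.
- A wall is *long* if it is basic in a polygon having a far shard, but no near shard, in $\mathcal A$.

Thus a zone is short exactly when every active polygon in which one of its walls is basic has a near shard in $\mathcal A$. By (1), all walls of a zone $Z$ define the same linear form $\ell_Z$ on $\mathbb L(\mathcal A)$.

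A set of walls of $\Sigma$ is *exposed* if it is the set of shortest walls of $\Sigma$ for some $f\in\mathbb{TC}(\mathcal A)$.

**Proposition 6.** *For any finite Coxeter group, a zone with a long wall does not define a facet of $\mathbb{TC}(\mathcal A)$. An exposed zone defines a facet, which is defined by no other zone.*

*Proof.* If $w\in\Sigma$ is long, then (1) writes $\ell_w$ as a positive combination of $\ell_{w^\circ}$ and of at least one form $\ell_v$, with $v$ a lateral wall in $\mathcal A$. These forms are positive on $p_{\mathcal A}$. They are not proportional, as their values on $g_\Sigma$ are $1$ and $0$. Hence $\ell_w$ does not define a facet.

Now let $f$ expose a zone $Z$ of $\Sigma$. After adding a small multiple of $p_{\mathcal A}$, we may assume that its lengths are positive on all shards of $\mathcal A$. Consider
$$f'=f-\ell_Z(f)\,g_\Sigma+\lambda\sum_M p_M,$$
where $M$ ranges over the shards of $\mathcal A$ not forced by $\Sigma$. On $\Sigma$, the lengths of $f'$ vanish on $Z$ and are positive elsewhere. On the shards strictly forced by $\Sigma$, they equal those of $f$. On the other shards of $\mathcal A$, they are positive for large $\lambda$. So $\ell_Z\ge0$ is the only inequality of a zone that is tight at $f'$. ∎

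Theorem 1 is therefore a consequence of the following statement.

**Proposition 7.** *In types $A$, $B$ and $D$, every short zone is exposed.*

**Remark 8.** Theorem 1 fails for general polytopes, as shown by a classical fan. Start from the normal fan of a tetrahedron, with rays $r_0,r_1,r_2,r_3$. Perform stellar subdivisions at $s_k=r_0+r_k$ for $k=1,2,3$, in this order. The wall spanned by $s_1$ and $r_3$ has the linear dependence $r_1+s_3=s_1+r_3$, so its dual edge has no parallel neighbors in any $2$-face. Its inequality is nevertheless the sum of those given by the dependences $r_1+s_2=s_1+r_2$ and $r_2+s_3=s_2+r_3$.

Both proofs of Proposition 7 move a point inside $\Sigma$. The starting points are always generic, so that we pass from one wall to the next through a polygon. In types $B$ and $D$, for $0\le p<i$, we use the direction $d^p$ given by
$$d^p_k=-1\ \text{ if }k>p,\qquad d^p_k=0\ \text{ if }|k|\le p,\qquad d^p_k=1\ \text{ if }k<-p.$$
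Along $d^p$, the difference $x_k-c$ is constant for $k>p$ and increases for $k\le p$.

### 3.2. Types $A$ and $B$

We first locate walls of positive length and walls of zero length for a shard polytope. The comparison at the first difference in the next lemma is analogous to the usual ordering of strings over a string algebra [BR87].

**Lemma 9.** *Let $M$ be a shard with endpoints $(a,b)$, where $a\le i<j\le b$, which agrees with $\Sigma$ on $]i,j[$. A wall $w$ of $\Sigma$ satisfies $\ell_w(f_M)>0$ if both of the following conditions hold.*

- *Either $a=i$, or the side of $p$ at $w$ is the side of $i$ in $M$. Here $p$ is the largest position of $]a,i[$ where $w$ and $M$ disagree, and $p=a$ if there is none.*
- *Either $b=j$, or the side of $q$ at $w$ is the side of $j$ in $M$. Here $q$ is the smallest position of $]j,b[$ where $w$ and $M$ disagree, and $q=b$ if there is none.*

*Proof.* We start with type $A$. Let $K$ be the set of positions that are below at $w$, and let $h(I)=f_M(-\mathbf 1_I)$. Then $\ell_w(f_M)$ is a positive multiple of
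$$h(K\cup\{i\})+h(K\cup\{j\})-h(K)-h(K\cup\{i,j\}).\tag{2}$$
Reading $[a,b]$ from left to right, write $+$ for each opener outside $I$ and $-$ for each closer in $I$. Then $h(I)$ is the number of factors $+-$ in this word. For the four sets in (2), no letter is written in $]i,j[$.

Let $\alpha(I)\in\{0,1\}$ indicate that the last letter written at a position $\le i$ is $+$. Let $\beta(I)\in\{0,1\}$ indicate that the first letter written at a position $\ge j$ is $-$. Then $h(I)$ is the sum of $\alpha(I)\beta(I)$, a term independent of whether $j\in I$, and a term independent of whether $i\in I$. So (2) equals
$$\big(\alpha(K)-\alpha(K\cup\{i\})\big)\big(\beta(K\cup\{j\})-\beta(K)\big).$$

The first factor is $1$ if $i=a$. Otherwise, the last letter before $i$ is $+$ exactly when $p\notin K$. The first factor is therefore $1$ when $i$ is an opener and $p\in K$, and when $i$ is a closer and $p\notin K$. This is the first condition. Symmetrically, the second condition makes the second factor equal to $1$.

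In type $B$, view $f_M$ as a type $A$ function on $2n$ positions. At a generic point of $w$, the only equalities between coordinates are $x_i=x_j$ and $x_{-j}=x_{-i}$. Both contribute nonnegatively to $\ell_w(f_M)$ by convexity, and the first contributes positively. ∎

**Lemma 10.** *If $M$ is a near lateral shard for a basic wall $w$ of a polygon, then $\ell_w(f_M)=0$.*

*Proof.* Near a generic point of $M$, we have $f_M=\max(0,x_a-x_b)$. So $f_M=0$ on the chamber just under the wall of $M$ in the polygon, and $f_M=x_a-x_b$ on the chamber just over it. These two equalities also hold on the minimal and on the maximal chamber of the weak order, respectively.

Each of the two domains of linearity is a convex union of chambers, so it contains the weak order interval between any two of its chambers that are comparable. Since $w$ is the first or last wall of the chain containing $M$, both chambers adjacent to $w$ lie in one of these domains. ∎

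*Proof of Proposition 7 in types $A$ and $B$.* Let $Z$ be a short zone and $w'\in\Sigma\smallsetminus Z$. We find $M\in\mathcal A$ such that $\ell_Z(f_M)=0<\ell_{w'}(f_M)$. The sum of these functions over all $w'$ then exposes $Z$.

Consider a step from a wall $w$ of $\Sigma$ across a polygon at position $m$. Read the positions from the pivot towards $m$, including $m$. Call the step *good* if one of these positions has different sides at $w$ and $w'$, and the first such position has the same side as $m$ at $w$.

For a good step, Lemmas 4 and 9 give $\ell_{w'}(f_M)>0$ for every near shard $M$. In case (b), it suffices to check goodness for $m=-i$, since $-i$ and $-j$ have the same side. For the shard $(-m,m)$ of case (c), the two conditions of Lemma 9 are mirror images of each other.

It now suffices to walk from $Z$ to $w'$ using only squares and good steps. Indeed, the first active polygon of the walk is reached from a wall of $Z$. It has a near shard $M\in\mathcal A$ because $Z$ is short, and $\ell_Z(f_M)=0$ by Lemma 10.

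Let $x$ be a moving point starting in $Z$, and let $x'$ be a generic point of $w'$, with $c'=x'_i$. In type $A$, translate so that $c=c'$, and move the coordinates $x_k$ to $x'_k$ one at a time, by increasing distance from $[i,j]$. Each step that is not a square occurs at the first difference, and is thus good. In type $B$, the walk has three phases.

1. While the largest left position $p$ where $x$ and $x'$ have different sides is positive, move along $d^p$ if $p$ is below, and along $-d^p$ otherwise, until $F_p$ is crossed. Each step that is not a square occurs at a position $m\le p$ having the same side as $p$, so it is good.

2. Suppose that $c$ and $c'$ have opposite signs, say $c>0>c'$. Then $i>0$, and we move along $d^0$ until $c$ changes sign. Each step that is not a square occurs at a negative position $m$ which is below.

   The position $-i$ is below at $x$ and above at $x'$. Moreover, if $-i<u<0$ and $x_u\ge c$, then $-u$ is below at $x$. It is then below at $x'$ by the first phase, so $u$ is above at $x'$. It follows that the first difference is a position that is below at $x$. It is met no later than $m$: this is clear if $m\le-i$, and otherwise we take $u=m$ at the moment of crossing. So the step is good.

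3. Rescale so that $c=c'$, and move $x_k$ to $x'_k$ successively for $k=1,\dots,n$. The positive left positions never change side. Each step that is not a square thus occurs at the first difference, and is good. ∎

### 3.3. Type $D$

In type $D$, every polygon is a square or a hexagon. A facet of a shard $(a,b)$ lies in $x_k=x_a$ for a cut position $k$. The two shards $(a,k)$ and $(k,b)$ through a generic point of this facet force it, and these relations generate forcing.

Hence, if $N$ forces $M$, there is a *forcing chain* from $M$ to $N$. Up to using the mirror description of one of its ends, this is a sequence of shards in which each step moves one endpoint inwards. Along the chain, a position keeps its side as long as it remains a cut position.

Let $R$ be a convex union of walls of $\Sigma$. A *polygon of $R$* is a polygon between two walls of $R$. Let $\mathcal E(R)$ be the set of lateral shards of these polygons that belong to $\mathcal A$. A shard of $\mathcal E(R)$ is *initial* if no other shard of $\mathcal E(R)$ forces it. The next lemma holds in all types.

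**Lemma 11.** *Let $M\in\mathcal E(R)$ be initial, and let $F$ be the intersection of the hyperplanes of $M$ and $\Sigma$. Then $M$ is lateral in all polygons of $R$ lying in $F$, and is always near for the same half of $R$. The length of $p_M$ is constant on each of the two halves, and is smaller on this near half.*

*Proof.* Among the lateral shards of the polygons of $R$, only $M$ has nonzero lengths for $p_M$. By (1) and convexity, the length of $p_M$ is constant on each half of $R$. The two values differ at one polygon in $F$, hence at all of them, and (1) gives the remaining claims. ∎

Fix a short zone $Z$, and suppose that $R$ is exposed and contains $Z$. In Lemma 11, the zone $Z$ lies in one of the two halves. If it lies in the near half, we may *cut* $R$, that is, replace it by this half. The new set is exposed, by adding a small multiple of $p_M$ to a function exposing $R$. We will show that $Z$ is obtained from $\Sigma$ by a sequence of cuts.

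**Lemma 12.** *Up to the symmetry $x_1\mapsto-x_1$, cuts at positive left positions lead from $\Sigma$ to a set $R\supseteq Z$ with one of the following properties:*

- *$(\alpha)$ each positive left position has a constant side on $R$;*
- *$(\beta)$ no polygon of $R$ at a left position is active.*

*Proof.* If $i\le1$, then $(\alpha)$ is vacuous. Otherwise, consider successively $p=i-1,\dots,2$, and assume that $R$ has been obtained by cutting at all positions of $]p,i[$. All polygons of $R$ at position $p$ then have the same two lateral shards, $E^+$ with pivot above and $E^-$ with pivot below. Each is initial if it belongs to $\mathcal A$.

We claim that a lateral shard $M$ of a polygon of $R$ at a position $m<p$ is forced by whichever of $E^+$, $E^-$ has its pivot on the same side. Take a generic point of $M$ close to the polygon.

- If $m\ge-1$, move $x_p$ to $x_j$. Since $-p$ is not a cut position of $M$, we reach a facet of $M$. The shard $(p,j)$ through this point is the required one.
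- If $m\le-2$, first move $x_1$ until $x_1$ or $x_{-1}$ reaches $x_j$. This gives a shard $(1,j)$ or $(-1,j)$ forcing $M$, and we continue as in the previous case.

If neither $E^+$ nor $E^-$ is in $\mathcal A$, the claim gives $(\beta)$. Otherwise, take a point of $Z$, assume by symmetry that $p$ is below, and move along $d^p$. We stay in $R$ and eventually cross $F_p$, so we meet a first active polygon. It is at a position $m\le p$ which is below. Its near shard is in $\mathcal A$ and has its pivot above. By the claim, $E^+\in\mathcal A$, and we can cut at $p$.

It remains to treat the positions $\pm1$. The four lateral shards at these positions are initial whenever they are in $\mathcal A$. As above, every lateral shard at a position $m\le-2$ is forced by one of them. If none of the four is in $\mathcal A$, we have $(\beta)$. Otherwise, moving $x_1$ in a suitable direction from a point of $Z$, we meet a first active polygon at position $1$ or $-1$. We cut with its near shard, and obtain $(\alpha)$ up to exchanging $1$ and $-1$. ∎

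The remaining difficulty is that the sign of $c$ can change across a square. The following lemma controls the forcing relations that could prevent a cut.

**Lemma 13.** *Let $M$ be a lateral shard of a polygon of $R$ at a left position $-l<0$, on which $c>0$. Let $N$ be a lateral shard of a polygon of $R$, with its pivot below. Then $N$ does not force $M$ in either of the following cases:*

1. *$l>j$, the pivot of $M$ is below, and the polygon of $N$ is at position $l$;*
2. *$R$ satisfies $(\alpha)$, and the polygon of $N$ is at a left position $-l'<0$ and has $c<0$.*

*Proof.* Since $c>0$, the position $-i$ is below in $M$ whenever it is a cut position of $M$. Suppose that there is a forcing chain from $M$ to $N$.

In case 1, the chain goes from $(-l,j)$ to the mirror description $(-l,-i)$ of $N$, in which $-j$ is above. Both $i$ and $-i$ are below in $M$, so $x_j>0$ at the generic points of all facets of $M$. After the first step, $-j$ is therefore a cut position which is below. It remains so until the end of the chain, a contradiction.

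In case 2, write the chain so that it ends at $(-l',j)$. It starts at a description $M_0$ of $M$, which is either $(-l,j)$ or, if $l>j$, its mirror $(-j,l)$. In the mirror description, $i$ is above.

If $l'>|i|$, then $i$ and $-i$ are cut positions along the whole chain. In $N$, the position $i$ is below and $-i$ is above. This contradicts both possibilities for $M_0$.

Otherwise $0<l'<i$. By $(\alpha)$, every position of $]0,j[\smallsetminus\{i\}$ has a constant side on $R$. Call it *high* if it is above. The position $l'$ is high, since $x_{l'}=-c>c$ on the polygon of $N$. A high cut position $u$ is above in $M_0$. This also holds for the mirror description, because $x_u>c>0$ implies $x_{-u}<c$.

Let $-u_1<\dots<-u_t=-l'$ be the left endpoints larger than $-j$ that occur in the chain. On the facet where the left endpoint moves from $-u_s$ to $-u_{s+1}$, we have $x_{u_s}=x_{u_{s+1}}$. The position $u_{s+1}$ is a cut position before this step, and $u_s$ is one after it. Therefore
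$$\text{the side of }u_s\text{ in }N\text{ is the side of }u_{s+1}\text{ in }M_0.$$
If $u_{s+1}$ is high, then $u_s$ is above in $N$. It thus differs from $i$ and is high. By descending induction, all the $u_s$ are high. In particular, $i$ is a cut position along the whole chain. So $i$ is below in $M_0$, and $M_0=(-l,j)$.

If $l<j$, then $u_1=l$. This position is not high, since $x_l=-c<c$ on the polygon of $M$. If $l>j$, then $i$ and $-i$ are both below until the left endpoint moves to $-u_1$. On that facet, $x_j>0$ and $x_{u_1}=-x_j<x_j$, so $u_1$ is below in $M_0$. Both cases are contradictory. ∎

*Proof of Proposition 7 in type $D$.* Start from the set given by Lemma 12 and cut as long as possible. The resulting set $R$ is exposed, contains $Z$, and satisfies $(\alpha)$ or $(\beta)$. It is defined by inequalities each comparing one coordinate with $c$, so its section by a fixed value of $c$ is a product of intervals.

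Assume that $R\ne Z$. Some polygon of $R$ containing a wall of $Z$ is then active, and by symmetry we may assume that $c>0$ on it. Let $R_+=R\cap\{c\ge0\}$.

The active polygons of $R$ are at negative left positions or at right positions. Order these positions by absolute value, with $k$ before $-k$. Forcing chains show that if $N\ne M$ are in $\mathcal E(R)$ and $N$ forces $M$, then the position of $N$ comes strictly before that of $M$. Moreover, if the position of $M$ is right, so is that of $N$.

Let $m$ be the first position of an active polygon of $R_+$. By Lemma 11 applied to $R_+$, all polygons of $R_+$ at position $m$ are active. Start from a point of $Z$ with $c>0$ and move $x_m$ to $c$. We stay in $R_+$, and the first active polygon that we meet is

- either at position $m$,
- or at position $-m$, in which case $m>j$ and we started with $x_m<-c$.

Its near shard $M$ is in $\mathcal A$. Choose an initial shard $N\in\mathcal E(R)$ forcing $M$, and let $k$ be its position. Since no cut is possible, $Z$ lies in the far half of $N$. In particular, $N\ne M$.

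Suppose first that $F_k$ meets the relative interior of $R_+$. Then $N\in\mathcal E(R_+)$ by Lemma 11. By the choice of $m$, we have $k=m$, and $M$ is at position $-m$. At our starting point, $-m$ is above and $m$ is below. As $M$ is near and $N$ is far, both have their pivot below. This contradicts case 1 of Lemma 13.

Hence $F_k$ meets the relative interior of $R$ only where $c<0$. Replacing $x_k$ by $c$ in an interior point of $R_+$ must then violate a defining inequality of $R$. This inequality can only be $x_{-k}\ge c$. So $k$ is below on $R_+$, and $N$ has its pivot below.

If $k$ is right, the inequality $x_{-k}\ge c$ comes from an earlier cut at position $-k$. Just before that cut, $x_k$ was unconstrained and $c$ took both signs. There were thus polygons at position $-k$ with both signs of $c$. Their lateral shards differ at the cut position $-i$, contradicting Lemma 11.

If $k$ is left, then $(\alpha)$ holds and the position of $M$ is also left. This contradicts case 2 of Lemma 13. We conclude that $R=Z$. ∎

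This completes the proof of Theorem 1.

## 4. Combinatorial consequences

### 4.1. Facets in type $A$

Write $\Sigma(a,b,S)$ for the shard with endpoints $(a,b)$ whose positions below are those of $S\cap{]a,b[}$. It forces exactly the shards $\Sigma(a',b',S')$ with $a'\le a<b\le b'$ such that $S$ and $S'$ agree on $]a,b[$, see [Rea15].

In terms of the heights $h(I)=f(-\mathbf 1_I)$, the type cone is defined by the inequalities
$$h(K\cup\{i\})+h(K\cup\{j\})\ge h(K)+h(K\cup\{i,j\})\tag{3}$$
for $i<j$ and $K\subseteq[n]\smallsetminus\{i,j\}$, with equality when $\Sigma(i,j,K)\notin\mathcal A$.

For $m\notin[i,j]$, let $(a,b)=(\min(i,m),\max(j,m))$, and consider the two *extensions* $\Sigma(a,b,K)$ and $\Sigma(a,b,K\cup\{i,j\})$. By Lemma 4, the first is near and the second is far if $m\in K$, and conversely if $m\notin K$. The *range* of $(i,j,K)$ consists of $[i,j]$ and of all $m$ having an extension in $\mathcal A$.

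**Corollary 14.** *Inequality (3) defines a facet of $\mathbb{TC}(\mathcal A)$ if and only if*

1. *$\Sigma(i,j,K)\in\mathcal A$, and*
2. *for each $m\notin[i,j]$, if the far extension is in $\mathcal A$, then so is the near extension.*

*Two such triples $(i,j,K)$ and $(i',j',K')$ define the same facet if and only if $(i,j)=(i',j')$ and $K'$ agrees with $K$ on the range of $(i,j,K)$.*

**Example 15.** For the trivial congruence, all inequalities (3) define distinct facets. For the sylvester congruence, $\mathcal A$ consists of the shards whose cut positions are all below. The conditions become $K\cap[i-1,j+1]={]i,j[}$, which gives the $\binom n2$ facets of the type cone of the associahedron.

*Proof of Corollary 14.* Since $\mathcal A$ is an ideal, the range is an interval. Changing $K$ outside the range affects neither the range nor the extensions at its positions. The polygon at position $m$ is inactive exactly when $m$ is outside the range. A zone thus consists of the walls of $x_i=x_j$ whose set of positions below agrees with $K$ on the range. It is short exactly when condition 2 holds. ∎

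### 4.2. Number of facets

For a shard $\Sigma=\Sigma(i,j,S)$, let $\rho(\Sigma)$ be the number of unordered pairs of shards of $\mathcal A$ that have common endpoints $(i,m)$ with $m>j$, agree with $\Sigma$ on $]i,j[$, and differ only at $j$. Define $\lambda(\Sigma)$ symmetrically, using endpoints $(m,j)$ with $m<i$ and shards that differ only at $i$.

**Corollary 16.** *In type $A$, the number of facets of $\mathbb{TC}(\mathcal A)$ is*
$$\sum_{\Sigma\in\mathcal A}\big(1+\lambda(\Sigma)\big)\big(1+\rho(\Sigma)\big).$$

**Example 17.** For permutree congruences, this specializes to the formula of [APR21]. The two rectangulotopes [CP24] give the following numbers, for $n\ge3$.

- For the weak rectangulotope, $\mathcal A$ consists of the shards whose cut positions all have the same side. Then $\rho=1$ if $j=i+1<n$, and $\rho=0$ otherwise. The type cone has $(n-2)(n+3)$ facets.
- For the strong rectangulotope, the side may change at most once along a shard. Then $1+\rho$ equals $\max(1,2(n-j))$ if $j=i+1$. For $j>i+1$, it equals $n-j+1$ if the side does not change, and $1$ if it does. The type cone has $2\binom{n+1}4+6\binom{n-1}3+4(n-2)$ facets.

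*Proof of Corollary 16.* Fix $\Sigma$, and decide successively whether $m\in K$ for $m=j+1,j+2,\dots$. The previous choices determine the pair of extensions at $m$. By Corollary 14, there are two choices if both extensions are in $\mathcal A$, one choice if exactly one is, and we stop if neither is or if $m>n$.

Every pair counted by $\rho(\Sigma)$ is reached, since its restrictions are also counted by $\rho(\Sigma)$. The decision tree thus has $\rho(\Sigma)$ binary nodes and $1+\rho(\Sigma)$ leaves. The choices on the left are symmetric and independent. ∎

### 4.3. Simplicial type cones and kinematic coordinates

Choose one chain in each polygon adjacent to the base chamber. The largest ideal avoiding the lateral shards of these chains defines a *Cambrian congruence* [Rea06].

**Corollary 18.** *In types $A$, $B$ and $D$, the type cone of a lattice congruence is simplicial if and only if this congruence coarsens a Cambrian congruence.*

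*Proof.* The type cones of Cambrian fans of Weyl groups are simplicial [BCD+24, PPPP23], and the type cone of a coarsening is a face of such a cone.

Conversely, for any $f\in\mathbb{TC}(\mathcal A)$, the shortest walls of a shard of $\mathcal A$ include a short zone. Indeed, after adding a small multiple of $p_{\mathcal A}$, a long wall is strictly longer than its opposite. In particular, each shard of $\mathcal A$ contains a short zone.

If the congruence coarsens no Cambrian congruence, some polygon adjacent to the base chamber has lateral shards of $\mathcal A$ in both chains. These shards are strictly forced only by the two basic shards, which are entire hyperplanes and are never lateral. Lemma 11 then shows that each half of a basic shard contains a short zone. By Theorem 1, there are more than $|\mathcal A|=\dim\mathbb{TC}(\mathcal A)$ facets. ∎

When the type cone is simplicial, the lengths of the short zones are free linear coordinates, which yields the kinematic realizations of [AHBHY18, PPPP23, APR21]. In general, they are replaced by piecewise linear coordinates.

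**Corollary 19.** *For every $u\in\mathbb R_{>0}^{\mathcal A}$, there is a unique quotientope, up to translation, whose shortest edge dual to $\Sigma$ has length $u_\Sigma$ for each $\Sigma\in\mathcal A$. Every realization of the quotient fan arises in this way.*

*Proof.* Write $f=\sum_{M\in\mathcal A}s_M\,g_M$. By Lemma 3, the shortest length in $\Sigma$ is
$$s_\Sigma+\min_{w\in\Sigma}\sum_M s_M\,\ell_w(g_M),$$
where $M$ ranges over the shards of $\mathcal A$ strictly forced by $\Sigma$. Prescribing these values is a triangular system, which has a unique solution. This solution realizes the quotient fan exactly when all prescribed values are positive. ∎
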